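\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\setlist[itemize]{leftmargin=*,itemsep=.4em}

\begin{document}
\title[A Short Construction of Nondifferentiable Invariant Graphs]
{A Short Construction of Nondifferentiable Invariant Graphs\\
for Smooth Area-Preserving Twist Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
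We give a short proof of two theorems of L.~Wang on invariant graphs of
exact area-preserving twist maps, with irrational rotation number and
wandering intervals. In the first, the map is $C^r$, $1\le r<\infty$, and
the graph fails to be differentiable on a set of Hausdorff dimension
$d=2/(r+1)$ and zero $d$-dimensional measure. In the second, the map is
$C^\infty$ and this set is a single orbit. Both follow from one
interpolation formula, in which we prescribe the maps between sparse
iterates of an interval. The singular points of our smooth example are
corners.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

By Birkhoff's theorem, an essential invariant circle of an area-preserving
twist map is the graph of a Lipschitz function \cite[Chap.~I]{Her}. Mather
asked whether, for a map of high regularity, such a circle can fail to be
$C^1$, and whether it can have irrational rotation number but no dense
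orbit \cite[Problems~3.1.1 and~3.1.3]{MY}.

Herman \cite[Chap.~III]{Her} obtained wandering intervals on a $C^1$ graph
for maps of class $C^{3-\eps}$. Arnaud \cite{Ar11,Ar14} obtained an orbit
of corners inside wandering intervals for maps of class $C^1$ and $C^2$.
Avila and Fayad \cite{AF} gave a $C^1$ map with a nondifferentiable graph
on which every orbit is dense. Wang \cite{W1} answered both questions in
the $C^\infty$ class and, for $C^r$ maps, produced nondifferentiability
sets of dimension $2/(r+1)$. These two results reappear with complements
in \cite[Theorems~4 and~5]{W2}, where they rest on the same construction.

That construction describes each wandering interval by a density. The
density oscillates near the singular set, is cut off at a decreasing
sequence of radii, and is estimated first in weighted norms and then in the
length coordinate. Two orbits of intervals are treated separately. The
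singular set and the radii are tuned to a critical scale, with different
choices for $r=1$, for $1<r<\infty$ and for $r=\infty$. Our purpose is to
prove both theorems without these steps.

\vspace{1ex}\paragraph{\bf Main results.}
Write $\T=\R/\Z$, and identify functions on $\T$ with $1$-periodic
functions. For $\phi\in C^1(\T)$ of mean zero,
\[
 F_\phi(x,y):=(x+y,\;y+\phi(x+y))
\]
is an exact area-preserving twist map of $\T\times\R$. If it preserves the
graph of $u:\T\to\R$, then $g=\Id+u$ lifts the induced circle map. We
denote by $N(u)$ the set where $u$ is not differentiable. For noninteger
$r$, $C^r$ is the usual H\"older class.

Let $\alpha=[0;a_1,a_2,\ldots]$ have $a_1,a_3,a_5,\ldots$ all even, and set
$M_n:=1+\frac12\sum_{k=1}^{n-1}a_{2k-1}$ for $n\ge1$. Throughout the paper
we assume that
\begin{equation}\label{in:alpha}
 \frac{M_{n+1}}{M_n}\longrightarrow1,\qquad
 \sum_{i=1}^{2n}\log(1+a_i)=o(M_n).
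\end{equation}
The rotation number fixed in \cite{W1} has $a_{2n+1}=2(n+2)^4$ and
$a_{2n+2}=2$ for $n\ge0$. It satisfies \eqref{in:alpha}, since
$M_n\sim n^5/5$ and the sum is $O(n\log n)$. Thus the next two statements
contain Theorems~1 and~2 of \cite{W1}.

\begin{theorem}[Finite regularity]\label{thm:finite}
Let $1\le r<\infty$ and $d:=2/(r+1)$. There are $\phi\in C^r(\T)$ of mean
zero and a Lipschitz function $u$ whose graph is $F_\phi$-invariant with
rotation number $\alpha$, such that
\[
 \dim_HN(u)=d,\qquad \mathcal H^d(N(u))=0.
\]
The set $N(u)$ is the union of the iterates of a Cantor set lying in a
wandering interval.
\end{theorem}

\begin{theorem}[Smooth perturbation]\label{thm:smooth}
There are $\phi\in C^\infty(\T)$ of mean zero and a Lipschitz function $u$
whose graph is $F_\phi$-invariant with rotation number $\alpha$, such that
$N(u)=\{g^j(x_*):j\in\Z\}$ for a point $x_*$ of a wandering interval. At
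each point of this orbit the two one-sided derivatives of $u$ exist and
are different.
\end{theorem}

\begin{remark}[Related statements]
The examples are not those of \cite{W1,W2}: in the smooth example of
\cite{W2}, neither one-sided derivative exists on the singular orbit. We
do not revisit the upper bounds for the dimension in
\cite[Appendix~C]{W1} and \cite[Theorem~3]{W2}, or the further rotation
numbers of \cite[Appendix~B]{W1}.
\end{remark}

\vspace{1ex}\paragraph{\bf Method of construction.}
We need a circle homeomorphism $g$ with the required singularities for
which $g+g^{-1}$ is regular. On its minimal set, the derivative of $g$ will
be a step function of the rotation angle. The products of this function
along an orbit have peaks, separated by valleys that are lower by a factor
of about $2^{M_n}$. Three observations shorten the proof.
\begin{itemize}
\item \emph{Maps between peaks.}
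We prescribe the map from the interval at one peak to the interval at the
next, and fill in the other times by a linear recurrence. The resulting
error in $\D\phi$ is the explicit expression \eqref{ce:error}. It involves
only two of the prescribed maps and carries a factor of about $2^{-2M_n}$,
so all its derivatives are bounded by rescaling. This covers both orbits
of intervals and every order of regularity.

\item \emph{Two slopes.}
Two solutions of one recurrence, placed on adjacent intervals, make a
corner. Placed alternately in the gaps of a Cantor set, they make every
point of that set singular. No oscillating density is needed.

\item \emph{Subcritical Cantor sets.}
For every $\delta<d$, an interval of length $\eps$ can be given an orbit of
total length $O(\eps^\delta)$. We can therefore insert a self-similar set
of any dimension below $d$, with room to spare in each estimate. A
countable union of such sets has dimension $d$ and zero
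$\mathcal H^d$-measure, and $r=1$ is not a special case.
\end{itemize}

\vspace{1ex}\paragraph{\bf Sources and remaining cases.}
We keep the basic mechanism of \cite{W1}: the step function with jumps at
$0$ and $1/2$, the choice of sparse times on these two orbits, the
interpolation between those times, and the Wronskian argument on the
minimal set. Making a corner from two solutions of a recurrence modified
at one index is Arnaud's idea \cite{Ar11,Ar14}; the same modification is
used in \cite{W1}. The insertion of intervals and the recovery of a
function from its derivative on them follow Herman \cite[Chap.~X]{Her79}.
The substitution in Lemma~\ref{ar:walk} is a form of Ralston's
renormalization \cite{Ral}, and the positivity in that lemma is due to
Boshernitzan and Ralston \cite{BR}. We prove all these steps. The only
results quoted are the Denjoy--Koksma inequality and textbook facts on
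Hausdorff dimension. The method says nothing about analytic maps or about
graphs with minimal dynamics; for those problems see
\cite[Question~26]{FK}.

\vspace{1ex}\paragraph{\bf Organization of this work.}
Section~\ref{sec:arith} locates the peaks and valleys.
Section~\ref{sec:cells} builds one orbit of intervals, and
Section~\ref{sec:choice} selects the orbits to be used.
Section~\ref{sec:circle} assembles them into a circle map.
Section~\ref{sec:singular} determines $N(u)$ and concludes the proofs.

\section{Preliminaries and arithmetic estimates}\label{sec:arith}

\subsection{The Herman--Mather formula and norms}
The following identity goes back to \cite[Chap.~II]{Her} and \cite{Mat84}.

\begin{proposition}[Herman--Mather formula]\label{pre:HM}
Let $g$ be an increasing homeomorphism of $\R$ with $g(x+1)=g(x)+1$. The
periodic functions $u=g-\Id$ and $\phi=g+g^{-1}-2\Id$ satisfy
$F_\phi(x,u(x))=(g(x),u(g(x)))$ and $\int_0^1\phi=0$.
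\end{proposition}
\begin{proof}
The first identity says that $\phi\circ g=u\circ g-u$, which is immediate.
Next, $\int_0^1g+\int_{g(0)}^{g(1)}g^{-1}=g(1)$. The second integral equals
$g(0)+\int_0^1g^{-1}$, because $g^{-1}-\Id$ is periodic. Hence
$\int_0^1(g+g^{-1})=1$.
\end{proof}

For $s\ge0$, let $\|f\|_{C^s}$ be the largest of the supremum norms of
$f,\ldots,f^{(\lfloor s\rfloor)}$ and, if $s\notin\Z$, the H\"older seminorm
of $f^{(\lfloor s\rfloor)}$ with exponent $s-\lfloor s\rfloor$. For a smooth
$f$ on $[0,\ell]$, $0<\ell\le1$, rescaling gives
\begin{equation}\label{pre:scale}
 \|f\|_{C^s[0,\ell]}\le\ell^{-s}\|f(\ell\,\cdot)\|_{C^{\lceil s\rceil}[0,1]}.
\end{equation}
If a locally finite family of smooth functions $f_i$ has compact supports
in pairwise disjoint open intervals $G_i$, then
\begin{equation}\label{pre:disjoint}
 \Bigl\|\sum_if_i\Bigr\|_{C^s(\R)}\le2\sup_i\|f_i\|_{C^s(G_i)}.
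\end{equation}
Indeed, extension by zero preserves each norm, and at most two summands
contribute at a given pair of points.

Hausdorff dimension is preserved by bi-Lipschitz maps, the dimension of a
countable union is the supremum of the dimensions, and a set of dimension
less than $d$ is $\mathcal H^d$-null. The Cantor set obtained by repeatedly
keeping the two end subintervals of relative length $\varrho<1/2$ has
dimension $\log2/\log(1/\varrho)$. See \cite[Chaps.~2 and~9]{Fal}.

\subsection{Peaks and valleys of the orbit products}
Let $\sigma:\T\to\{\pm1\}$ equal $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$.
Put
\[
 \lambda:=2^\sigma,\qquad
 \kappa(\eta):=\lambda(\eta)+\lambda(\eta-\alpha)^{-1}.
\]
Both functions are right-continuous, and $\kappa$ is locally constant
outside $\{0,\alpha,1/2,1/2+\alpha\}$. We write $\eta^\pm$ for one-sided
limits. The Denjoy--Koksma inequality
\cite[Chap.~VI, Theorem~3.1]{Her79} states that if $q$ is the denominator
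of a convergent of $\alpha$, then every Birkhoff sum of length $q$ of a
mean-zero function is bounded by its total variation. Thus
\begin{equation}\label{ar:DK}
 \Bigl|\sum_{i=0}^{q-1}\sigma(\eta+i\alpha)\Bigr|\le4\qquad(\eta\in\T).
\end{equation}
Define a walk $(S_j)_{j\in\Z}$ by $S_0=0$ and
$S_{j+1}-S_j=\sigma(j\alpha)$. Since $\sigma(-i\alpha)=-\sigma(i\alpha)$
for $i\ge1$,
\begin{equation}\label{ar:reflect}
 S_{1-j}=S_j-1\qquad(j\ge1).
\end{equation}

\begin{lemma}[Shape of the walk]\label{ar:walk}
There are integers $1=p_1=z_1<p_2<z_2<p_3<\cdots$ such that
$\log z_n=o(M_n)$ and
\[
 S_{p_n}=M_n,\qquad S_{z_n}=1,\qquad
 0\le S_j\le M_n\quad(0\le j\le z_n).
\]
\end{lemma}
\begin{proof}
Let $\omega(\alpha)$ be the word formed by the signs $\sigma(j\alpha)$,
$j\ge0$. Write $a_1=2b$, $1/\alpha=2b+\beta$ and $1/\beta=a_2+\alpha'$, so
that $\alpha'=[0;a_3,a_4,\ldots]$. Cut the word before each visit of the
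orbit to $[0,\alpha)$. The piece starting at $y\alpha$, $0\le y<1$, has one
letter for each integer $0\le i<2b+\beta-y$, and this letter is $+$ exactly
when $i<b+\beta/2-y$. The piece is therefore
\[
 {+}^{b+1}{-}^{b}\quad(y<\beta/2),\qquad
 {+}^{b}{-}^{b+1}\quad(\beta/2\le y<\beta),\qquad
 {+}^{b}{-}^{b}\quad(y\ge\beta).
\]
The next piece has parameter $y-\beta$ modulo one. If $y=t\beta$ with
$0\le t<1$, this parameter is $(t+\alpha'+a_2-1)\beta$. So, after at most
$a_2$ pieces of the third kind, the parameter returns to $[0,\beta)$, with
$t$ replaced by $t+\alpha'$ modulo one. Hence $\omega(\alpha)$ arises from
$\omega(\alpha')$ by replacing each $+$ with ${+}^{b+1}{-}^b$ and each $-$
with ${+}^b{-}^{b+1}$, followed in either case by at most $a_2$ copies of
${+}^b{-}^b$.

For the walks, a step between heights $m$ and $m+1$, in either direction,
is replaced by a path with the same initial and final heights, minimum
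$m$, maximum $m+1+b$, and length at most $(1+a_1)(1+a_2)$. Apply $n-1$ such
substitutions to the first letter $+$ of
$\omega([0;a_{2n-1},a_{2n},\ldots])$. We get an initial segment of $S$ that
ends at height $1$ and has minimum $0$ and maximum $M_n$. Its length $z_n$
is at most $\prod_{i\le2n-2}(1+a_i)$, so $\log z_n=o(M_n)$. For $n\ge2$ we
have $M_n>M_{n-1}\ge1$, so the maximum is reached at a time $p_n$ with
$z_{n-1}<p_n<z_n$.
\end{proof}

The remaining notation depends on a base point $\theta\in\{0,1/2\}$. Set
\[
 U_j:=2^{S_j},\quad k_n:=p_n\quad(\theta=0),\qquad\qquad
 U_j:=2^{-S_j},\quad k_n:=z_n\quad(\theta=1/2),
\]
for $j\in\Z$ and $n\ge1$. In both cases
$U_{j+1}/U_j=\lambda(\theta+j\alpha)$. Extend to all $n\in\Z$ by
$k_{1-n}:=1-k_n$ and $M_{1-n}:=M_n$. We call the $k_n$ \emph{nodes}; note
that $k_0=0$ and $k_1=1$. Finally put $J_n:=\{k_n,\ldots,k_{n+1}\}$ and
\[
 L_0:=0,\qquad L_{j+1}-L_j:=\frac1{U_jU_{j+1}},\qquad
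 \Delta_n:=L_{k_{n+1}}-L_{k_n}.
\]

For nonnegative sequences, $s_n\lesssim t_n$ means that
$s_n\le\Lambda_nt_n$ for all $n$, where $\log\Lambda_n=o(M_n)$ as
$|n|\to\infty$. We write $s_n\approx t_n$ if also $t_n\lesssim s_n$. By
\eqref{in:alpha}, the permitted factors $\Lambda_n$ are stable under
products and shifts of the index, and
\[
 2^{M_{n+1}}\approx2^{M_n},\qquad 2^{|n|}\approx1 .
\]
In particular, a sequence $\lesssim2^{-cM_n}$ with $c>0$ is summable.

\begin{lemma}[Blocks between nodes]\label{ar:blocks}
For both values of $\theta$,
\[
 \#J_n\approx1,\qquad
 \max_{J_n}U\approx U_{k_n}\approx U_{k_{n+1}},\qquad
 U_{k_n}^2\Delta_n\gtrsim2^{2M_n}.
\]
For $\theta=0$, also $U_{k_n}\approx2^{M_n}$ and $|L_{k_n}|\lesssim1$.
\end{lemma}
\begin{proof}
The reflection $j\mapsto1-j$ exchanges $J_n$ and $J_{-n}$ and, by
\eqref{ar:reflect}, changes $U$ by a factor $2^{\pm1}$. So take $n\ge1$.
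Since $J_n\subset[0,z_{n+1}]$, we have $\#J_n\approx1$ and
$0\le S\le M_{n+1}$ on $J_n$. If $\theta=0$, then $S$ equals $M_n$ and
$M_{n+1}$ at the ends of $J_n$, and $1$ at $i=z_n$. If $\theta=1/2$, then
$S$ equals $1$ at both ends, and $M_{n+1}$ at $i=p_{n+1}$. This gives the
claims about $U$. In both cases $k_n\le i<k_{n+1}$ and
$U_i\lesssim2^{-M_n}U_{k_n}$, so the single term $1/(U_iU_{i+1})$ gives the
bound for $\Delta_n$. For $\theta=0$ we have $U\ge1/2$ on $\Z$, whence
$|L_j|\le4|j|$.
\end{proof}

\section{Orbits of intervals with prescribed ends}\label{sec:cells}

\subsection{The recurrence and its positive solutions}
Fix $\theta$, and let
$(\mathcal Lx)_j:=x_{j+1}+x_{j-1}-\kappa(\theta+j\alpha)x_j$. Since
$\mathcal LU=0$, the substitution $y_j=x_j/U_j$ gives
\begin{equation}\label{ce:slopes}
 U_j(\mathcal Lx)_j=\frac{y_{j+1}-y_j}{L_{j+1}-L_j}
                   -\frac{y_j-y_{j-1}}{L_j-L_{j-1}} .
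\end{equation}
Thus $\mathcal Lx$ vanishes at the interior indices of a block exactly when
$x_j/U_j$ is an affine function of $L_j$ on that block.

A \emph{field} is a positive sequence $P$ such that $(\mathcal LP)_j=0$ for
$j\ne0,1$ and $P_{k_n}\approx U_{k_n}$. Its \emph{coefficient} is
$\kappa^P_j:=(P_{j+1}+P_{j-1})/P_j$. Because $0$ and $1$ are nodes, $P/U$
is affine in $L$ on every $J_n$. We use four fields.
\begin{itemize}
\item The sequence $U$ has ratios $\lambda((\theta+j\alpha)^+)$ and
coefficient $\kappa((\theta+j\alpha)^+)$.
\item The sequence $V$ with $V_0=1$ and
$V_{j+1}/V_j=\lambda((\theta+j\alpha)^-)$ has coefficient
$\kappa((\theta+j\alpha)^-)$. It is a field because its ratios differ from
those of $U$ only at $j=0$.
\item For $\theta=0$, let
\[
 A_j:=U_j\bigl(1+\max(L_j,0)\bigr),\qquad
 B_j:=U_j\bigl(1+\max(-L_j,0)\bigr).
\]
These are fields by \eqref{ce:slopes} and Lemma~\ref{ar:blocks}. By
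\eqref{ce:slopes} they have the same coefficient, namely $\kappa(j\alpha)$
for $j\ne0$ and $\kappa(0)+1$ for $j=0$. However,
\begin{equation}\label{ce:AB}
 A_0=B_0=1,\qquad A_1=3,\qquad B_1=2 .
\end{equation}
\end{itemize}

\subsection{Interpolation between the nodes}
Let $P,R$ be fields over the same $\theta$. A \emph{cell from $P$ to $R$}
is a sequence of smooth increasing diffeomorphisms $x_j:[0,1]\to[0,w_j]$,
$j\in\Z$, such that
\[
 x_j'=\mu_0P_j\ \text{ near }0,\qquad x_j'=\mu_1R_j\ \text{ near }1 .
\]
The constants $\mu_0,\mu_1>0$ do not depend on $j$; the neighborhoods may.
A cell describes an orbit of intervals, with maps $x_{j+1}\circ x_j^{-1}$.
Its \emph{mass} is $\sum_jw_j$. Define $Q_j$ and the \emph{error} $e_j$ on
$[0,w_j]$ by
\[
 Q_j\circ x_j:=\frac{x_{j+1}'+x_{j-1}'}{x_j'},\qquad e_j:=Q_j-\kappa_j^P .
\]
The function $Q_j$ equals $\kappa^P_j$ near the left end and $\kappa^R_j$
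near the right end. So $e_j$ has compact support in $(0,w_j)$ if $j\ne0,1$,
and for every $j$ if $P=R$.

\begin{lemma}[Prescribed end slopes]\label{ce:T}
Let $\Lambda\ge2$ and $\tau_0,\tau_1\in[1/\Lambda,\Lambda]$. There is a
smooth increasing diffeomorphism $T$ of $[0,1]$ with $T'=\tau_0$ near $0$,
$T'=\tau_1$ near $1$, and $\|T^{\pm1}\|_{C^m}\le\Lambda^{C_m}$ for every
integer $m$, where $C_m$ depends only on $m$. If $\tau_0=\tau_1=1$, then
$T=\Id$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and
vanishes on $[1/4,\infty)$. Set $T(0)=0$ and
\[
 T'(t)=c+(\tau_0-c)\chi(\Lambda t)+(\tau_1-c)\chi(\Lambda(1-t)).
\]
With $\mu=\Lambda^{-1}\int\chi\le1/(4\Lambda)$, the condition $T(1)=1$
gives $c=(1-(\tau_0+\tau_1)\mu)/(1-2\mu)\in[1/2,2]$. As a convex
combination of $c,\tau_0,\tau_1$, the function $T'$ is at least
$1/\Lambda$. Each derivative of $T$ is bounded by a power of $\Lambda$,
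and hence so is each derivative of $T^{-1}$. If $\tau_0=\tau_1=1$, then
$c=1$.
\end{proof}

By Lemma~\ref{ar:blocks}, the weights
\[
 W_n:=U_{k_n}^{-1}\Bigl(\#J_{n-1}\max_{J_{n-1}}U+\#J_n\max_{J_n}U\Bigr)\ge1
\]
satisfy $W_n\approx1$.

\begin{proposition}[Cells with given lengths at the nodes]\label{ce:main}
Let $P,R$ be fields, and let $\ell_n\in(0,1]$ satisfy
$\ell_{n+1}\approx\ell_n$. There is a cell from $P$ to $R$ with
$w_{k_n}=\ell_n$ and the following properties.
\begin{enumerate}
\item Its mass is at most $\sum_nW_n\ell_n$.
\item If $j$ is not a node, then $e_j=0$. For each $s\ge0$,
\[
 \|e_{k_n}\|_{C^s}\lesssim2^{-2M_n}\ell_n^{-s}\qquad(n\ne0,1).
\]
This bound is uniform over any family of sequences $\ell$ for which
$\ell_{n+1}\approx\ell_n$ holds uniformly.
\item If $P=R$ and $\ell_{n+1}/\ell_n=P_{k_{n+1}}/P_{k_n}$ for some $n$,
then the function $x_j/P_j$ is the same for all $j\in J_n$.
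\end{enumerate}
\end{proposition}
\begin{proof}
Let $T_n$ be given by Lemma~\ref{ce:T}, with the least possible $\Lambda$,
for the slopes
\[
 \tau_0=\frac{\ell_nP_{k_{n+1}}}{\ell_{n+1}P_{k_n}},\qquad
 \tau_1=\frac{\ell_nR_{k_{n+1}}}{\ell_{n+1}R_{k_n}} .
\]
Both are $\approx1$, so $\|T_n^{\pm1}\|_{C^m}\lesssim1$ for each $m$. Define
diffeomorphisms $\xi_n$ of $[0,1]$ by $\xi_0=\Id$ and
$\xi_{n+1}=T_n\circ\xi_n$ for all $n\in\Z$. Put $Y_n:=\ell_n/U_{k_n}$ and
\begin{equation}\label{ce:def}
 \frac{x_j}{U_j}:=\frac{L_{k_{n+1}}-L_j}{\Delta_n}\,Y_n\xi_n
   +\frac{L_j-L_{k_n}}{\Delta_n}\,Y_{n+1}\xi_{n+1}\qquad(j\in J_n).
\end{equation}
Then $x_{k_n}=\ell_n\xi_n$, and every $x_j$ is smooth with $x_j(0)=0$ and
$x_j'>0$. By the choice of $\tau_0$, the function $x_{k_n}'/P_{k_n}$ equals
near $0$ a constant $\mu_0$ independent of $n$. Since $P/U$ is affine in
$L$ on each block, \eqref{ce:def} gives $x_j'=\mu_0P_j$ near $0$ for all
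$j$. The same argument applies to $R$ near $1$, so we have a cell. In the
situation of (iii), $T_n=\Id$. Then $x_j/P_j$ agrees at the two ends of
$J_n$, and hence on all of $J_n$. For (i), sum the inequalities
$w_j\le U_j(Y_n+Y_{n+1})$, $j\in J_n$.

For $j\ne0,1$ we have $e_j\circ x_j=(\mathcal Lx')_j/x_j'$. By
\eqref{ce:slopes} this vanishes unless $j$ is a node. At $j=k_n$, the two
slopes in \eqref{ce:slopes} are those of the blocks $J_n$ and $J_{n-1}$, so
\[
 U_{k_n}(\mathcal Lx)_{k_n}
 =\frac{Y_{n+1}\xi_{n+1}-Y_n\xi_n}{\Delta_n}
 +\frac{Y_{n-1}\xi_{n-1}-Y_n\xi_n}{\Delta_{n-1}} .
\]
Differentiate, divide by $U_{k_n}x_{k_n}'=U_{k_n}^2Y_n\xi_n'$, and take
$\xi=\xi_n(t)\in[0,1]$ as the variable. For $n\ne0,1$ this yields
\begin{equation}\label{ce:error}
 e_{k_n}(\ell_n\xi)
 =\frac{(Y_{n+1}/Y_n)\,T_n'(\xi)-1}{U_{k_n}^2\Delta_n}
 +\frac{(Y_{n-1}/Y_n)\,(T_{n-1}^{-1})'(\xi)-1}{U_{k_n}^2\Delta_{n-1}} .
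\end{equation}
The long compositions $\xi_n$ no longer appear. Since
$Y_{n\pm1}\approx Y_n$, both numerators are $\lesssim1$ in every $C^m$
norm. Both denominators are $\gtrsim2^{2M_n}$ by Lemma~\ref{ar:blocks}. Now
\eqref{pre:scale} gives (ii). The implied factors depend on $\ell$ only
through bounds for $(\ell_{n+1}/\ell_n)^{\pm1}$, which gives the
uniformity.
\end{proof}

\section{Choice of the lengths and the singular set}\label{sec:choice}

\subsection{Large and small cells}

\begin{lemma}[Large cells]\label{ch:large}
For any two fields $P,R$ over the same $\theta$, there is a cell from $P$
to $R$ of finite mass such that $\|e_j\|_{C^s}\to0$ as $|j|\to\infty$, for
every $s\ge0$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{ce:main} with $\ell_n=2^{-|n|}/W_n\approx1$.
\end{proof}

\begin{lemma}[Small cells]\label{ch:small}
Let $1\le r<\infty$, $0<\delta<2/(r+1)$, $\theta=0$ and $P\in\{A,B\}$. For
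all sufficiently small $\eps>0$ there is a cell from $P$ to $P$ such that:
\begin{enumerate}
\item $w_0=\eps$ and $x_1=P_1x_0$;
\item its mass is at most $C\eps^\delta$, with $C$ independent of $\eps$;
\item $\|e_j\|_{C^{r-1}}\to0$ as $|j|\to\infty$, and
$\sup_j\|e_j\|_{C^{r-1}}\to0$ as $\eps\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis on $\delta$ gives $\delta<1$ and $\delta(r-1)<2(1-\delta)$.
So there is $\gamma>0$ with
\begin{equation}\label{ch:gamma}
 (1-\delta)\gamma>\delta,\qquad (r-1)\gamma<2 .
\end{equation}
Apply Proposition~\ref{ce:main} with
\[
 \ell_n:=\min\bigl(\eps P_{k_n},\,2^{-\gamma M_n}\bigr).
\]
The ratio $\ell_{n+1}/\ell_n$ lies between $P_{k_{n+1}}/P_{k_n}$ and
$2^{-\gamma(M_{n+1}-M_n)}$, so it is $\approx1$ uniformly in $\eps$.

Call $n$ \emph{free} if $\ell_n=\eps P_{k_n}$. Each fixed $n$ is free once
$\eps$ is small, and we assume that $-1,0,1,2$ are free.
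Proposition~\ref{ce:main}(iii) gives (i). It also gives $e_{k_n}=0$
whenever $n-1,n,n+1$ are all free. If one of these three is not free, then
$\ell_n\approx2^{-\gamma M_n}$. In either case
\[
 \|e_{k_n}\|_{C^{r-1}}\lesssim2^{-(2-(r-1)\gamma)M_n}
\]
uniformly in $\eps$. This bound tends to zero by \eqref{ch:gamma}, and each
fixed error vanishes for small $\eps$. This proves (iii). Finally, since
$P_{k_n}\approx2^{M_n}$,
\[
 W_n\ell_n\le W_n(\eps P_{k_n})^\delta\,2^{-(1-\delta)\gamma M_n}
 \lesssim\eps^\delta\,2^{-((1-\delta)\gamma-\delta)M_n}
\]
uniformly in $\eps$. Summing over $n$ proves (ii).
\end{proof}

\subsection{The singular set and the list of cells}
We now choose a compact null set $E\subset\R$ and attach a small cell to
each of its gaps. For Theorem~\ref{thm:smooth}, $E$ is one point and there
are no small cells.

For Theorem~\ref{thm:finite}, choose $0<d_i<\delta_i<d$, $i\ge1$, with
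$d_i\to d$. Let $E_i$ be the self-similar Cantor set with ratio
$\varrho_i=2^{-1/d_i}<1/2$ and diameter $\eps_i$, where
$\eps_{i+1}\le\eps_i/2$. It has dimension $d_i$. For $m\ge1$ it has
$2^{m-1}$ gaps of \emph{level} $m$, each of length
$(1-2\varrho_i)\varrho_i^{m-1}\eps_i$. Place $E_1,E_2,\ldots$ from left to
right, leaving after $E_i$ one more gap, of length $\eps_i$. We count it as
a gap of $E_i$ of level $0$. Let $E$ consist of all the $E_i$ and the point
$x_\infty$ to which they converge. Then $E$ is a Cantor set and
\begin{equation}\label{ch:dim}
 \dim_HE=d,\qquad\mathcal H^d(E)=0 .
\end{equation}

To a gap $G$ of $E_i$ attach the cell of Lemma~\ref{ch:small} with
$\delta=\delta_i$ and $\eps=|G|$, taking $P=A$ at even levels and $P=B$ at
odd levels. Since $2\varrho_i^{\delta_i}<1$, the cells of $E_i$ have total
mass at most $C_i\eps_i^{\delta_i}$, with $C_i$ independent of $\eps_i$.
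Choose the $\eps_i$ successively, so small that these cells exist, their
total mass is at most $2^{-i}$, and all their errors have $C^{r-1}$ norm at
most $2^{-i}$.

In both cases, let $\mathcal C$ be the following list, with three large
cells from Lemma~\ref{ch:large}.
\begin{itemize}
\item Over $\theta=0$, in this order: a large cell from $V$ to $A$; the
small cells, ordered as their gaps; a large cell from $B$ to $U$.
\item Over $\theta=1/2$: a large cell from $V$ to $U$.
\end{itemize}
The sum $\Sigma$ of all the masses is finite. Moreover,
\begin{equation}\label{ch:null}
 \text{for each $\tau>0$, only finitely many errors of cells in
 $\mathcal C$ have $\|e_j\|_{C^s}>\tau$.}
\end{equation}
Here $s=r-1$ for Theorem~\ref{thm:finite}, and $s\ge0$ is arbitrary for
Theorem~\ref{thm:smooth}. Indeed, only finitely many $E_i$ can contribute.
By Lemma~\ref{ch:small}(iii), only finitely many cells of each $E_i$
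contribute. Each cell, large or small, contributes finitely many indices
$j$.

\section{Realization on the circle}\label{sec:circle}

\subsection{The homeomorphism}
A triple $(c,j,m)\in\mathcal C\times\Z^2$ has \emph{time} $j$ and
\emph{angle} $\theta_c+j\alpha+m\in\R$, where $\theta_c$ is the base point
of $c$. Equal angles have equal $\theta_c$, $j$ and $m$, because $\alpha$
is irrational. Order the triples by angle, and break ties by the order of
the list.

Each pair $(c,j)$ occurs exactly once among the triples with angle in
$[0,1)$. Give each of these triples an open interval of length
$w_j/\Sigma$, whose left endpoint is the total length of those preceding
it among them. Extend this so that increasing $m$ by one translates the
interval by one. The intervals are disjoint and ordered as their triples,
and their union $O\subset\R$ has null complement. We identify each interval
affinely with $(0,w_j)$. This changes $C^s$ norms by a factor bounded in
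terms of $\Sigma$ and $s$, so \eqref{ch:null} remains true.

Let $g$ map the interval $(c,j,m)$ onto $(c,j+1,m)$ by
$x_{j+1}\circ x_j^{-1}$. This is an increasing bijection of the dense set
$O$, so it extends to an increasing homeomorphism of $\R$, with
$g(x+1)=g(x)+1$. The angle is a nondecreasing function on $O$ with dense
range, so it extends to a continuous nondecreasing $h:\R\to\R$. We have
\[
 h(x+1)=h(x)+1,\qquad h\circ g=h+\alpha .
\]
Since $h-\Id$ is bounded, $g$ has rotation number $\alpha$.

From now on we regard sets modulo one. The fibres of $h$ are points, except
over $j\alpha$ and $1/2+j\alpha$. Let $I_j$ and $\widehat I_j$ be the
interiors of these fibres, and let $K$ be the complement of their union.
The intervals $I_j=g^j(I_0)$ are pairwise disjoint, so $I_0$ is wandering.
Since $E$ is null, the position of each of its gaps is determined by the
total length of the gaps to its left. Hence $I_0\setminus O$ is a copy of
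$E$ scaled by $1/\Sigma$, whose gaps are the small cells at time $0$. We
call this copy $E$ again. Then
\begin{equation}\label{re:fibres}
 I_j\setminus O=g^j(E),\qquad\widehat I_j\subset O .
\end{equation}

\subsection{The perturbation}

\begin{proposition}[Regularity]\label{re:regular}
The map $g$ is bi-Lipschitz. The function $\phi:=g+g^{-1}-2\Id$ is $C^r$ in
the finite construction and $C^\infty$ in the smooth one.
\end{proposition}
\begin{proof}
On $O$ put $Q:=\D g+\D(g^{-1})$. On the interval of a cell at time $j$,
this is the function $Q_j$ of that cell. Call the six intervals of the
large cells at times $0$ and $1$ \emph{exceptional}. Let $Q_*:=Q$ on these,
and $Q_*:=Q_j-e_j=\kappa_j^P$ on every other interval.

We claim that $Q_*$ extends smoothly to $\T$. The complement of the
exceptional intervals has six components. It is enough to check that $Q_*$
takes a single value on each component and near the two adjacent ends of
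exceptional intervals. Two components are the convex hulls of $E$ and
$g(E)$. There the value is $\kappa_j^A=\kappa_j^B$, with $j=0$ and $j=1$
respectively. The other four lie over the arcs between consecutive points
of $\{0,\alpha,1/2,1/2+\alpha\}$. On each of them $Q_*$ is the constant
value of $\kappa$ on the open arc. This is also its value at the adjacent
ends, since every fibre begins with $V$ and ends with $U$, whose
coefficients are the left and right limits of $\kappa$. The claim follows.

On $O$, the difference $Q-Q_*$ is the sum of the errors of the
nonexceptional intervals, each compactly supported in its own interval. By
\eqref{pre:disjoint} and \eqref{ch:null}, this series converges in
$C^s(\T)$. Thus $Q$ extends to a function of class $C^{r-1}$, respectively
$C^\infty$.

In particular, the positive functions $\D g$ and $\D(g^{-1})$ are bounded
on $O$ by $\max Q$. Since $g(O)=O$ and $O$ has null complement,
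\begin{equation}\label{re:integral}
 g(y)-g(x)=\bigl|g((x,y)\cap O)\bigr|=\int_x^y\D g\qquad(x<y),
\end{equation}
and likewise for $g^{-1}$. So $g$ is bi-Lipschitz and
$\phi(y)-\phi(x)=\int_x^y(Q-2)$.
\end{proof}

\section{The nondifferentiability set}\label{sec:singular}

\subsection{Points of the wandering intervals}

\begin{lemma}\label{si:E}
The map $g$ is not differentiable at any point of $\bigcup_jg^j(E)$.
\end{lemma}
\begin{proof}
Since $g+g^{-1}$ is $C^1$, the map $g$ is differentiable at $x$ exactly
when $g^{-1}$ is. Since $g$ is bi-Lipschitz, this happens exactly when $g$
is differentiable at $g^{-1}(x)$. So $N(g)$ is invariant, and we need only
consider $x\in E$.

By \eqref{ce:AB}, $g$ has slope $3$ just to the left of $\min E$ and slope
$2$ just to the right of $\max E$. This settles the case where $E$ is a
point. In the other case, Lemma~\ref{ch:small}(i) shows that $g$ has slope
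$3$ on the gaps of even level and slope $2$ on those of odd level. Suppose
that $\D g(x)$ exists. Then the mean slope of $g$ tends to $\D g(x)$ along
any sequence of intervals $G$ with $|G|\to0$ and $\dist(x,G)=O(|G|)$. If
$x\in E_i$, there is a gap $G$ of every level $m\ge1$ with
$\dist(x,G)\le|G|/(1-2\varrho_i)$. This forces both $\D g(x)=3$ and
$\D g(x)=2$. If $x=x_\infty=\max E$, the gaps of level $0$ satisfy
$\dist(x,G)\le2|G|$ and force $\D g(x)=3$, whereas the right derivative
is $2$.
\end{proof}

\subsection{Points of the minimal set}

\begin{lemma}\label{si:limit}
As $|j|\to\infty$, we have $\D g(x)-\lambda(h(x))\to0$ uniformly over the
points $x\in O$ of time $j$.
\end{lemma}
\begin{proof}
Fix a large integer $N$, and let $x$ have time $j$ with $|j|>N+1$. Put
$v_k:=\D(g^k)(x)$ and $\nu_k:=U_{j+k}/U_j$, where $U$ belongs to the base
point $\theta$ of the cell containing $x$. For $|k|\le N$ these numbers lie
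between positive constants independent of $x$, and
\[
 v_{k+1}+v_{k-1}=Q(g^k(x))\,v_k,\qquad
 \nu_{k+1}+\nu_{k-1}=\kappa(\theta+(j+k)\alpha)\,\nu_k .
\]
The two coefficients differ by a value of the error $e_{j+k}$. By
\eqref{ch:null} this is $o(1)$ as $|j|\to\infty$, uniformly in $x$. The
Wronskian $\Omega_k:=\nu_kv_{k+1}-\nu_{k+1}v_k$ therefore satisfies
$\Omega_k-\Omega_{k-1}=o(1)$. Also $\Omega_0=\D g(x)-\lambda(h(x))$. Summing
$v_{k+1}/\nu_{k+1}-v_k/\nu_k=\Omega_k/(\nu_k\nu_{k+1})$ in each direction
gives
\[
 0<\frac{v_{\pm N}}{\nu_{\pm N}}=1\pm\Omega_0H^\pm+o(1),\qquad
 H^+:=\sum_{k=0}^{N-1}\frac1{\nu_k\nu_{k+1}},\quad
 H^-:=\sum_{k=-N}^{-1}\frac1{\nu_k\nu_{k+1}} .
\]
If $|k|$ is the denominator of a convergent, \eqref{ar:DK} gives
$\nu_k\nu_{k+1}\le2^9$. So $H^\pm\ge2^{-9}n(N)$, where $n(N)$ counts these
denominators below $N$. Hence $|\Omega_0|\le2^9/n(N)+o(1)$. Since $N$ is
arbitrary, the lemma follows.
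\end{proof}

\begin{lemma}\label{si:K}
The map $g$ is differentiable at every $z\in K$.
\end{lemma}
\begin{proof}
By \eqref{re:integral}, it suffices to show that $\D g(x)$ has a limit as
$x\to z$ in $O$. Let $\eta=h(z)$. Suppose that $x$ approaches $z$ from
outside the fibre of $z$. Then $h(x)\to\eta$ and $h(x)\ne\eta$, so the time
of $x$ tends to infinity in absolute value. By Lemma~\ref{si:limit},
$\D g(x)$ tends to $\lambda(\eta^-)$ if $x<z$, and to $\lambda(\eta^+)$ if
$x>z$.

If the fibre is a point, then $\eta\ne0,1/2$ and these two values agree. If
$z$ is the left end of a nondegenerate fibre, the field at that end is $V$,
so $g$ has slope $\lambda(\eta^-)$ just to the right of $z$. If $z$ is the
right end, the field is $U$, so $g$ has slope $\lambda(\eta^+)$ just to the
left of $z$. In each case the limits from the two sides coincide.
\end{proof}

\subsection{Proofs of the two theorems}
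Put $u:=g-\Id$. By Propositions~\ref{pre:HM} and~\ref{re:regular}, $\phi$
has mean zero and the required regularity, $u$ is Lipschitz, and its graph
is $F_\phi$-invariant. The induced map is $g$, of rotation number $\alpha$.
Since $g$ is smooth on $O$, \eqref{re:fibres} and Lemmas~\ref{si:E}
and~\ref{si:K} give
\begin{equation}\label{si:N}
 N(u)=\bigcup_{j\in\Z}g^j(E),
\end{equation}
where $E$ lies in the wandering interval $I_0$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Each $g^j$ is bi-Lipschitz. By \eqref{ch:dim}, every set in the countable
union \eqref{si:N} has dimension $d$ and zero $\mathcal H^d$-measure. The
same then holds for $N(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Here $E=\{x_*\}$, so \eqref{si:N} is one two-sided orbit. Each of its
points is the common endpoint of two intervals of large cells, and $g$ is
affine near the ends of these intervals. Both one-sided derivatives
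therefore exist, and they differ by Lemma~\ref{si:E}.
\end{proof}

\end{document}
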